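# Non-Semisimple Invariants and BPS $q$-Series Beyond Plumbed Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino, Gukov and Putrov conjectured that the non-semisimple invariants $\mathrm N_r(M,\omega)$ are radial limits of combinations of the series $\hat Z_{\mathfrak s}(M;q)$. They proved this for surgery on a link, assuming an identity for the link series at roots of unity and an exchange of limits. We prove the identity for every link with a convergent inverted state sum. For small negative surgeries on knots of this kind, and for analogous surgeries on links, we show that the combination either tends to $\mathrm N_r$ or grows exponentially, and that a regularized limit always equals $\mathrm N_r$. For knots, up to finitely many exceptional holonomies, the roots of the Alexander polynomial decide whether the conjecture holds. It follows that the conjecture is true for infinitely many hyperbolic manifolds and false for infinitely many others. The same is shown for the analogous conjecture on WRT invariants.

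*Key words:* 3-manifold invariants; $q$-series; radial limits; Alexander polynomial

## 1 Introduction and summary

We compare two families of quantum invariants of a rational homology sphere $M$. The CGP invariants $\mathrm N_r(M,\omega)$ of [2] depend on an integer $r\ge2$ not divisible by $4$ and on a class $\omega\in H^1(M;\mathbb C/2\mathbb Z)\setminus H^1(M;\mathbb Z/2\mathbb Z)$. The GPPV series $\hat Z_{\mathfrak s}(M;q)$ of [11] depend on a spin$^c$ structure. As in [4], by $\hat Z$ we mean the series that the surgery formula produces from the series $F_L(x,q)$ of a surgery link.

Put $\xi=e^{\pi i/r}$ and $\zeta=\xi^2$, with $\xi^a=e^{\pi ia/r}$ and $\zeta^a=\xi^{2a}$. Using the coefficients $c^{\rm CGP}_{\omega,\mathfrak s}$ of Costantino, Gukov and Putrov [4], recalled in Section 2.3, set
$$Z_{r,\omega}(h)=\sum_{\mathfrak s}c^{\rm CGP}_{\omega,\mathfrak s}\,\hat Z_{\mathfrak s}(M;\zeta e^{-h}),\qquad h>0 .$$

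**Conjecture 1.1** ([4, Conjecture 1.2(b)]). *Whenever $\hat Z$ is defined, for all $r$ and $\omega$,*
$$\lim_{h\to0^+}Z_{r,\omega}(h)=\mathrm N_r(M,\omega).\tag{1.1}$$

The main theorem of [4], Theorem 4.18, derives (1.1) from two hypotheses: a conjectural formula for $F_L$ at roots of unity, and the commutation of two limits. Both are verified there for $Y$-shaped plumbings. Mistegård and Murakami [13] then proved (1.1) for all negative definite plumbed manifolds.

The parallel conjecture for Witten–Reshetikhin–Turaev (WRT) invariants is known for the same manifolds [15]. Wheeler [20] showed that it fails for $-1/2$ surgery on the figure-eight knot, and observed that it does not seem to hold for hyperbolic manifolds. His example is an integral homology sphere, so it carries no class $\omega$. To our knowledge, neither conjecture has been proved for any hyperbolic manifold.

We work with the *nice* links, for which Park's inverted state sum [17] defines $F_L$. They include all non-split closures of homogeneous braids, and all fibered knots with at most 12 crossings [16]. Our first result supplies the formula assumed in [4].

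**Theorem 1.2.** *Let $L$ be a nice framed link with $V$ components and linking matrix $B$, and put $\delta=V-1+\sum_{I<J}B_{IJ}$. For every $r\ge2$ the series $F_L(x,\zeta)$ is the expansion of a rational function. As meromorphic functions of $\alpha\in\mathbb C^V$,*
$$\frac{F_L(\zeta^{\alpha},\zeta)}{F_L(\zeta^{r\alpha},1)}=(-1)^{r\delta}\,\xi^{\frac12(r-1)^2\operatorname{Tr}B-\frac12\alpha^TB\alpha}\,\mathrm N_r(L_\alpha).\tag{1.2}$$

This is the identity conjectured in [8] for knots and in [4, Conjecture 2.13] for links, with both series read as rational functions. The sign does not appear in [4]. There $F_L$ is taken to have integral powers of $q$, which is the case of even $\delta$.

To state the results on closed manifolds, write $Z_{r,\omega}(h)=\sum_\nu a_\nu e^{-h\nu}$. We use the following terms.

- $Z_{r,\omega}$ *grows exponentially* if $\limsup_{h\to0^+}h\log|Z_{r,\omega}(h)|>0$.
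- A number is a *regularized limit* of $Z_{r,\omega}$ if $\sum_\nu a_\nu e^{-u\sqrt\nu}$ converges for large $\operatorname{Re}u$, continues analytically to $u=0$ along the positive real axis with finitely many detours, and takes that value there.
- The *holonomy* of $\omega$ along a loop $\gamma$ is $e^{2\pi i\omega(\gamma)}$.

Finally, let
$$\mathcal D=\{e^{-u}:\ |\operatorname{Im}u|\le\operatorname{Re}u\}.$$
This is a teardrop in the unit disc with its tip at $1$.

**Theorem 1.3.** *Let $K$ be a nice knot and $p$ a positive integer. There is $N_0=N_0(K,p)$ with the following property. Let $N\ge N_0$ be prime to $p$, let $M=S^3_{-p/N}(K)$, and let $\omega$ have meridian holonomy $t\ne1$ with $\Delta_K(t)\neq0$.*

*(a) For every $r$, the invariant $\mathrm N_r(M,\omega)$ is a regularized limit of $Z_{r,\omega}$.*

*(b) For every $r$, either (1.1) holds or $Z_{r,\omega}$ grows exponentially.*

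*(c) If $\Delta_K$ has no root in $t\mathcal D$, then (1.1) holds for every $r$.*

*(d) If $\Delta_K$ has a root in $t\mathcal D$, and $t^2$ is not a quotient of two distinct roots of $\Delta_K$, then $Z_{r,\omega}$ grows exponentially for some odd prime $r$.*

The bound $N_0$ does not depend on $r$. For a given knot, (c) and (d) form a necessary and sufficient condition for all but finitely many $t$.

**Corollary 1.4.** *Let $p\ge3$, and let $N$ be prime to $p$ and sufficiently large. The hyperbolic manifold $S^3_{-p/N}(\mathbf{4_1})$ satisfies Conjecture 1.1 if and only if $p\in\{3,4,5,6,8,10,12\}$. In particular, Conjecture 1.1 is false.*

Parts (a)–(c) extend to links. Let $\nabla_L$ be the Conway function. Call $v\in\mathbb Z^V$ *positive* if there are constants $c>0$ and $c'$ such that $v\cdot\ell\ge c|\ell|-c'$ for all monomials $x^{-\ell}$ of $F_L$. The vector $\varepsilon=(1,\dots,1)$ is always positive.

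**Theorem 1.5.** *Let $L$ be nice, let $v$ be positive, and let $t_1,\dots,t_V\neq1$ be roots of unity with $\nabla_L(t)\ne0$. There is $\epsilon_1>0$ with the following property. Let $M$ be a rational surgery on $L$ whose matrix $B_L$ of linking numbers and slopes is invertible, with*
$$-B_L^{-1}=\lambda\,(vv^T+E),\qquad \lambda>1/\epsilon_1,\qquad \|E\|<\epsilon_1 .$$
*Let $\omega$ have holonomy $t_I$ on the meridian of $L_I$, and nontrivial holonomy on the core of each surgery torus. Then (a) and (b) of Theorem 1.3 hold. If moreover $\nabla_L(t_1e^{v_1u},\dots,t_Ve^{v_Vu})\ne0$ for $|\operatorname{Im}u|\le\operatorname{Re}u$, then (1.1) holds for every $r$.*

**Remark 1.6.** We do not reach every slope for which $\hat Z$ converges, and we do not know whether (a) and (b) hold in that generality. Classes $\omega$ with vanishing torsion are not treated. Corollary 1.4 does not contradict part (a) of [4, Conjecture 1.2], which only asks for some series with the right limits.

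The proof of Theorem 1.2 uses Rozansky's free boson model of the $R$-matrix [19], as adapted by Park. For knots, the analogous factorization of the unified invariant is due to Willetts [21]. A loop expansion of the colored Jones polynomial at roots of unity is due to Garoufalidis and Wheeler [7]. We need such an expansion for $F_L$, with bounds uniform in $r$, and prove it directly.

From this expansion we derive Gevrey estimates (compare [6]) and continue the series $\sum a_\nu e^{-u\sqrt\nu}$. That series is a form of the Borel transform used for plumbed manifolds in [1, 10, 13]. A relation between the roots of $\Delta_K$ and the Chern–Simons values of small surgeries is discussed in [5].

Section 2 fixes conventions, and Section 3 applies the theorems to examples. Section 4 studies $F_L$ near roots of unity. Section 5 proves Theorems 1.3 and 1.5, and Section 6 treats WRT invariants. An arithmetic lemma is proved in Appendix A.

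## 2 Preliminaries

### 2.1 $\hat Z$ for links

We recall Park's construction [17]; see also [16, 18]. Present $L$ as the closure of a braid on $n$ strands. Leave the leftmost strand open, and call its component $L_1$. Put $X_I=x_I^{-1/2}$.

At a crossing, let the over-strand carry the variable $X$ and run from segment $a$ to segment $a'$. Let the under-strand carry $Y$ and run from $b$ to $b'$.

An *inversion datum* assigns a sign to each segment, with the same sign on the two open ends. Each crossing must be of one of two kinds:

- *ordinary*: both strands keep their signs;
- a *switch*: $(a,b,a',b')$ have signs $(-,+,+,-)$.

A *state* assigns an integer $\ge0$ to each $+$ segment and an integer $<0$ to each $-$ segment. The open ends get $0$ or $-1$, according to their sign. We denote these integers by the names of the segments. At each crossing we require
$$j:=a-a'=b'-b,\qquad l\ge0,$$
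where $l=j$ at an ordinary crossing and $l=a'$ at a switch.

A positive crossing has weight
$$q^{(a'+\frac12)(b+\frac12)}\,X^{b+\frac{1+j}2}\,Y^{a'+\frac{1-j}2}\binom al_{\!q}(q^{b+1}Y^2;q)_j .\tag{2.1}$$
Here $\binom al_q=(q^a;q^{-1})_l/(q;q)_l$, and $(z;q)_j=1/(zq^j;q)_{-j}$ for $j<0$. At a negative crossing one inverts $q,X,Y$. Each of the $n-1$ closing arcs, with variable $X$ and value $s$, has weight $X^{-1}q^{-s-1/2}$.

Let $\Sigma(X,q)$ be the sum over states of the product of these weights, expanded in increasing powers of the $X_I$. The weight of a crossing starts in total degree $a'+b+1$ if it is positive, and $-(a+b'+1)$ if it is negative. So the lowest degree of a state is an affine function of the state.

The link is *nice* if, for some braid and inversion datum, only finitely many states lie below any given degree. Then
$$F_L(x,q)=\pm q^{w_0/4}(X_1^{-1}-X_1)\,\Sigma(X,q)=\sum_\ell f_\ell(q)\,x^{-\ell},$$
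where $w_0$ is the signed number of self-crossings of components.

We use the following part of [17, Theorems 1 and 2] and of the main theorem of [18]. For the appropriate overall sign,
$$F_L(x,1)=1/\nabla_L(x).\tag{2.2}$$
Here $\nabla_L$ is written in the variables $x_I^{1/2}$, so that $\nabla_K=\Delta_K(x)/(x^{1/2}-x^{-1/2})$ for a knot. Let $D\in\mathbb Z[x^{\pm1}]$ be $(x_1^{1/2}-x_1^{-1/2})\nabla_L$ times a suitable monomial. For a knot we take $D=\Delta_K$.

**Lemma 2.1.** *(i) The vector $\varepsilon$ is positive, and a state contributing to $f_\ell$ has entries $O(1+|\ell|)$.*

*(ii) The weight of a state is unchanged if the power of $q$ in front of (2.1) is replaced by $q^{a'b+b+1/4}$.*

*(iii) If $f_\ell\neq0$, then $2\ell_I$ is an integer congruent to $1+\sum_{J\ne I}B_{IJ}$ modulo $2$.*

*Proof.* The states are the lattice points of a rational polyhedron. Niceness forces the linear part of the degree to be positive on its recession cone. This gives (i).

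At a given height in the braid, let $X_{(k)}$ and $s_k$ be the variable and the value of the $k$-th strand. Across a crossing of sign $\eta$, the sum $\sum_k ks_k$ changes by $\eta(a'-b)$. The total change is zero, which gives (ii).

For (iii), multiply each crossing weight by $(Y/X)^{j/2}$; these factors telescope along the components. Modulo squares, the state-dependent monomial of a crossing is then the change in $\prod_{k<k'}X_{(k)}^{s_{k'}}$, and these changes also telescope. The remaining exponent of $X_I$ is congruent to $\sum_{J\neq I}B_{IJ}$, plus the number of strands of $L_I$, plus its number of self-crossings. The last two numbers have opposite parities. ∎

### 2.2 $\mathrm N_r$ invariants

We use the normalization of [4, Section 2]. Put $\{a\}=\xi^a-\xi^{-a}$, $[a]=\{a\}/\{1\}$ and $d(\alpha)=\{\alpha\}/\{r\alpha\}$. For generic $\alpha$, the module $V_\alpha$ has a basis $e_0,\dots,e_{r-1}$ with
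$$He_s=(\alpha+r-1-2s)e_s,\qquad Ee_s=[s]e_{s-1},\qquad Fe_s=[\alpha+r-1-s]e_{s+1},$$
where $e_r=0$. The braiding is the flip composed with
$$\xi^{H\otimes H/2}\sum_{j=0}^{r-1}\frac{\{1\}^{2j}}{\{j\}!}\,\xi^{j(j-1)/2}E^j\otimes F^j .\tag{2.3}$$
Closing a strand inserts $\xi^{(1-r)H}$. The tangle obtained by opening $L_1$ acts by a scalar $T$, and $\mathrm N_r(L_\alpha)=d(\alpha_1)T$.

Let $M$ be the integral surgery on $L$. Let $\mu\in\mathbb Q^V$ represent the values of $\omega$ on the meridians, so that $B\mu\in2\mathbb Z^V$. If no $\mu_I$ is an integer, then
$$\mathrm N_r(M,\omega)=\Delta_+^{-b_+}\Delta_-^{-b_-}\sum_{\alpha\in\mu+H_r^V}\mathrm N_r(L_\alpha)\prod_I d(\alpha_I).\tag{2.4}$$
Here $H_r=\{1-r,3-r,\dots,r-1\}$, the $\Delta_\pm$ are the nonzero constants of [4], and $b_\pm$ count the positive and negative eigenvalues of $B$.

### 2.3 $\hat Z$ for 3-manifolds

Put
$$F(x,q)=F_L(x,q)\prod_I\big(x_I^{1/2}-x_I^{-1/2}\big)=\sum_\ell F_\ell(q)x^{\ell},$$
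$$\nu(\ell)=\tfrac14\big(3(b_+-b_-)-\operatorname{Tr}B\big)-\ell^TB^{-1}\ell .$$
The vectors $\ell$ with $2\ell_I\equiv\sum_{J\ne I}B_{IJ}\pmod 2$, taken modulo $B\mathbb Z^V$, correspond to spin$^c$ structures. The surgery formula is
$$\hat Z_{\mathfrak s}=(-1)^{b_+}\sum_{\ell\in\mathfrak s}F_\ell(q)\,q^{\nu(\ell)} .$$

The coefficients in Conjecture 1.1 are $c^{\rm CGP}_{\omega,\mathfrak s}=\mathcal T\,C^r_{\omega,\mathfrak s}$, where $\mathcal T=\mathcal T(M,[\omega])$ is the Reidemeister torsion. If no $\mu_I$ is an integer, then by (2.2) and [4, Appendix A],
$$\mathcal T=(-1)^{b_+}/F(e^{2\pi i\mu},1).\tag{2.5}$$

The numbers $C^r_{\omega,\mathfrak s}$ are determined by the following form of Gauss reciprocity. For $\ell\in\mathfrak s$,
$$C^r_{\omega,\mathfrak s}\,\zeta^{\nu(\ell)}=\Theta\,\Gamma(\ell),\qquad \Gamma(\ell)=\sum_{\alpha\in\mu+H_r^V}\xi^{\frac12\alpha^TB\alpha}\zeta^{\alpha\cdot\ell},\tag{2.6}$$
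where
$$\Theta=(-1)^{r\delta}\,\xi^{-\frac12(r-1)^2\operatorname{Tr}B}\,\Delta_+^{-b_+}\Delta_-^{-b_-}.$$

This is proved in [4, Sections 3.1–3.4] for trees, where $\delta$ is even. The shape of the linking graph enters only for odd $r$, through the congruence $\frac14\varepsilon^TB\varepsilon\equiv\frac{V-1}2+\frac14\operatorname{Tr}B\pmod 1$. In general one adds $\delta/2$ to the right side, which gives the sign in $\Theta$.

### 2.4 Rational surgeries

A rational surgery on $L$ is an integral surgery on the link obtained by attaching a chain of unknots to each component. Each Hopf summand attached to a component with variable $x$ divides the link series by $x^{1/2}-x^{-1/2}$. Thus
$$F=F_L(x,q)\prod_I\big(y_I^{1/2}-y_I^{-1/2}\big),\tag{2.7}$$
where $y_I$ belongs to the last member of the $I$-th chain. The meridian of that member is the core of the surgery torus.

A Hopf summand also divides the right side of (1.2) by $d(\alpha)$. So (1.2) for $L$ implies (1.2) for the enlarged link. If $B$ is the enlarged linking matrix, the block of $B^{-1}$ indexed by $L$ is $B_L^{-1}$.

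The series $\hat Z$ is unchanged when an edge of a chain is blown up or down. This is the computation in [9, Proposition 4.6], which uses only $B$ and the vanishing of $\ell$ at bivalent vertices.

Suppose that $\mu$ is nonintegral at both ends of each chain. Then we may assume that no $\mu_I$ is an integer. Indeed, since $B\mu\in2\mathbb Z^V$, an interior vertex with integral $\mu_I$ has nonintegral neighbors. Blowing up an adjacent edge creates a nonintegral vertex and changes the framing of $I$ by $\pm1$. Repeat until that framing is $-1$, and then blow $I$ down.

For surgery on a knot, both the meridian and the core generate $H_1(M)$, so this argument always applies.

In Theorem 1.3 we follow the convention of [4, 9] for knots, and use the antisymmetric series $\frac12\big(F_K(x,q)-F_K(x^{-1},q)\big)$. In terms of the one-sided series, this replaces $Z_{r,\omega}$ by
$$\tfrac12\,(Z_{r,\omega}+Z_{r,-\omega}).\tag{2.8}$$
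Since $\mathrm N_r(K_\alpha)=\mathrm N_r(K_{-\alpha})$ by [12], formula (2.4) gives $\mathrm N_r(M,-\omega)=\mathrm N_r(M,\omega)$ for these manifolds.

## 3 Families of examples

### 3.1 Surgeries on the figure-eight knot

*Proof of Corollary 1.4.* The knot is the closure of the homogeneous braid $(\sigma_1\sigma_2^{-1})^2$. By Thurston's theorem its nonintegral surgeries are hyperbolic.

The roots of $\Delta_K=-x+3-x^{-1}$ are $\varphi^{\pm2}$, where $\varphi$ is the golden ratio. Neither the roots nor their quotients $\varphi^{\pm4}$ lie on the unit circle. So Theorem 1.3(c) or (d) applies to every $\omega$.

For $\arg t\in(-\pi,\pi]$, the set $t\mathcal D$ contains a root exactly when
$$|\arg t|\le2\log\varphi=0.962\ldots$$
As $\omega$ varies, $t$ runs over the nontrivial $p'$-th roots of unity, where $p'=p/\gcd(p,2)$. Since $2\pi/7<2\log\varphi<2\pi/6$, the conjecture holds exactly when $p'\le6$. ∎

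### 3.2 Surgeries near the Seifert framing of a link

Let $B_0$ be the linking matrix of a nice link for the framing given by a Seifert surface, so that $B_0\varepsilon=0$. Suppose that $B_0$ has rank $V-1$. This holds for non-split positive braid links, since $-B_0$ is then the Laplacian of a connected graph.

Let $B_L=B_0-\operatorname{diag}(\rho_I)$ with small rational $\rho_I>0$. Taking the Schur complement along $\varepsilon$ gives
$$-B_L^{-1}=\Big(\sum_I\rho_I\Big)^{-1}\varepsilon\varepsilon^T+O(1).$$
So these surgeries satisfy the condition of Theorem 1.5 with $v=\varepsilon$.

### 3.3 All negative surgeries on twisted knots

Let $K$ be a knot that is the closure of a positive $n$-braid. Let $U$ be the braid axis, and let $K_k$ be obtained from $K$ by adding $k$ full twists. The link $L=K\cup U$ is again a positive braid closure.

Up to a unit, $\nabla_L=\det\big(1-x_U^{-1}\mathsf B(x_K^{-1})\big)$, where $\mathsf B$ is the reduced Burau matrix [14]. Its entries are polynomials. By the main theorem of [18], the support of $F_L$ lies in a translate of the cone spanned by the exponents of this determinant. Hence $v=(0,1)$ is positive.

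Surgery with slopes $\rho-kn^2$ on $K$ and $-1/k$ on $U$ gives $S^3_\rho(K_k)$. For $\rho<0$,
$$-\ell^TB_L^{-1}\ell=k\,\ell_U^2+|\rho|^{-1}(\ell_K+nk\,\ell_U)^2 .$$
Thus $\lambda\ge k$ and $\|E\|=O(1/k)$, uniformly in $\rho$.

Fix holonomies as in Theorem 1.5. For large $k$, that theorem then covers every negative slope on $K_k$ that admits these holonomies, including the integral ones. Here $\hat Z$ is computed from $L$.

## 4 $F_L$ near roots of unity

In this section $q=\zeta e^{-h}$. Constants implied by $O(\cdot)$ depend only on the braid and its inversion datum. In particular, they do not depend on $r$.

### 4.1 Growth of the coefficients

**Lemma 4.1.** *Put $m=1+|\ell|$. The exponents of $q$ in $f_\ell$ are $O(m^2)$, and the absolute values of its coefficients sum to at most $e^{O(m)}$. For every $r$ there is $C_r$ such that*
$$|f_\ell(\zeta e^{-h})|\le C_r\exp O\big(m/r+|h|m^2\big)\qquad(h\in\mathbb C).$$

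*Proof.* Apply Lemma 2.1(i) and the $q$-binomial theorem. They express $f_\ell$ as a sum of polynomially many terms. Each term is $\pm q^{O(m^2)}$ times a bounded number of factors $\binom kl_q$ with $0\le l\le k=O(m)$. This proves the first two claims.

Since $(z;\zeta)_r=1-z^r$, there is $h_r>0$ such that
$$|(z;q)_r|\le3\max(1,|z|)^r\qquad(|h|\le h_r,\ z\in\mathbb C).$$
Grouping factors into blocks of $r$ gives $|(z;q)_k|\le2^r3^{k/r}e^{|h|k^2}$ for $|z|=1$. The coefficient of $z^l$ in $(z;q)_k$ is $\pm q^{l(l-1)/2}\binom kl_q$. So Cauchy's inequality proves the last claim for $|h|\le h_r$. The number of terms is absorbed in $C_re^{m/r}$.

For $|h|\ge h_r$, use the first two claims together with $e^{O(m)}\le C_re^{|h|m^2}$. ∎

### 4.2 Free bosons

Attach to each segment $e$ a module over the Weyl algebra $\mathbb C[z_e,\partial_e]$. The module is $\mathbb C[z_e]$ if $e$ has sign $+$, and $\mathbb C[z_e^{\pm1}]/\mathbb C[z_e]$ if $e$ has sign $-$.

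At a crossing of sign $\eta$, put
$$\mathsf x=X^{\eta r},\qquad \mathsf y=Y^{\eta r},\qquad \mathsf g=(\mathsf x/\mathsf y)^{1/2}(1-\mathsf y^2).$$
Let $\mathsf R$ be the substitution
$$z_a\mapsto\mathsf y\,z_{a'}+\mathsf g\,z_{b'},\qquad z_b\mapsto\mathsf x\,z_{b'} .\tag{4.1}$$
Powers of the first expression are expanded in nonnegative powers of $z_{b'}$ at an ordinary crossing, and of $z_{a'}$ at a switch.

This substitution is well defined on our modules. At an ordinary crossing, a nonnegative exponent on either strand stays nonnegative. At a switch, the exponent of $z_{a'}$ is nonnegative, and polynomials go to polynomials.

Let $P$ be an element of the tensor product of the Weyl algebras. Define $\langle P\rangle$ by inserting $P$ on the segments and contracting the matrices $\mathsf R$ in the monomial bases. The exponents at the open ends are $0$ or $-1$, as before.

The sum $\langle P\rangle$ converges as a series in $X$. Indeed, for a monomial $P$ its terms are indexed by a polyhedron with the same recession cone as the polyhedron of states, and the linear part of the degree is $r$ times the earlier one. By inspection,
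$$\Sigma(X^r,1)=\langle1\rangle\prod_{\text{crossings}}(XY)^{\eta r/2}\prod_{\text{arcs}}X^{-r}.\tag{4.2}$$

**Lemma 4.2.** *If $P$ has order at most $d$, then $D(x^r)^{d+1}\langle P\rangle$ is a Laurent polynomial in the $X_I^{1/2}$ with exponents $O(r(d+1))$.*

*Proof.* By (2.2) and (4.2), $D(x^r)\langle1\rangle$ is a monomial up to sign. A monomial with different numbers of $z$'s and $\partial$'s has expectation zero. By induction on $d$, it therefore suffices to treat $\langle z_eP\rangle$ with $P$ of order $d$.

For $e$ other than the top end, write (4.1) as $z_e\mapsto\sum_f\mathcal B_{ef}z_f$. Moving $z_e$ through the crossing at the end of $e$ gives $\langle z_eP\rangle=\sum_f\mathcal B_{ef}\langle Pz_f\rangle$. That is,
$$\langle z_eP\rangle-\sum_f\mathcal B_{ef}\langle z_fP\rangle=\sum_f\mathcal B_{ef}\big\langle[P,z_f]\big\rangle .\tag{4.3}$$
The commutators have order less than $d$.

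If the open ends have sign $+$, then $\langle z_{\rm top}P\rangle=0$. If they have sign $-$, then $\langle Pz_{\rm bot}\rangle=0$, so $\langle z_{\rm bot}P\rangle=-\langle[P,z_{\rm bot}]\rangle$. In either case (4.3) becomes a square linear system for the remaining unknowns.

We identify its determinant, taking $r=1$ for this step. Let $\pi_e$ be the product of the variables $X$ of the strands to the left of $e$. Conjugate by the diagonal matrix with entries $(1-X_e^2)X_e^{-1/2}\pi_e^{-1}$, which agree at the two open ends. The rows of $\mathcal B$ at a crossing become
$$z_b\mapsto z_{b'},\qquad z_a\mapsto\begin{cases}Y^2z_{a'}+(1-X^2)z_{b'},&\eta=1,\\ Y^{-2}z_{a'}-Y^{-2}(1-X^2)z_{b'},&\eta=-1.\end{cases}$$
Thus $1-\mathcal B$ becomes the Fox matrix of a Wirtinger presentation (see [18, Section 2]). Deleting a column that belongs to $L_1$ gives determinant $D$, up to a unit.

For general $r$ the determinant is therefore $D(x^r)$, up to a unit. Cramer's rule completes the induction. ∎

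### 4.3 Rationality to all orders

**Proposition 4.3.** *Write $F_L(x,\zeta e^{-h})=\sum_k\Phi_k(x)h^k$. There are integers $n_k=O(k+1)$ such that $D(x^r)^{n_k}\Phi_k$ is a Laurent polynomial in the $x_I^{1/2}$ with exponents $O(r(k+1))$.*

*Proof.* Write each integer as $s=s_0+r\bar s$ with $0\le s_0<r$. Then $s\ge0$ if and only if $\bar s\ge0$. There are finitely many choices for the residues of a state, so we may fix one. At each crossing,
$$\bar a=\bar a'+\bar\jmath+\beta,\qquad \bar b'=\bar b+\bar\jmath+\beta',$$
where $\beta,\beta'\in\{0,1\}$ depend only on the residues.

Call a power series in $h$ *tame* if its $h^k$-coefficient is a polynomial of degree at most $2k$ in the barred variables, whose coefficients are Laurent polynomials in the $X_I^{1/2}$ with exponents $O(r(k+1))$. A product of boundedly many tame series is tame.

By Lemma 2.1(ii), the powers of $q$ in the weights are tame. We now treat the other two factors at a positive crossing. For a negative crossing, invert $q,X,Y$.

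*The binomial coefficient.* Define $\mathcal E(s)$ for $s\in\mathbb Z$ by $\mathcal E(0)=1$ and
$$\frac{\mathcal E(s)}{\mathcal E(s-1)}=\begin{cases}1-q^s,&r\nmid s,\\ (1-q^s)/(rsh),&r\mid s.\end{cases}$$
At $s=0$ the quotient is read as $1/r$.

The product of $r$ consecutive ratios equals $1$ at $h=0$. The $h^k$-coefficient of its logarithm is a polynomial of degree at most $k$ in $\bar s$. Summing over periods raises this degree by one. Hence $\mathcal E(s)^{\pm1}$ is tame, and $\mathcal E(s)=(\zeta;\zeta)_{s_0}$ at $h=0$. Separating the factors with $r\mid s$ gives
$$\binom al_{\!q}=\frac{\mathcal E(a)}{\mathcal E(a')\,\mathcal E(j)}\,(r^2h\,\bar a)^{\beta}\binom{\bar a-\beta}{\bar l}.\tag{4.4}$$

*The Pochhammer symbol.* It is the tame factor $(q^{b+1}Y^2;q)_{j_0}$ times
$$\prod_{s=0}^{\bar\jmath-1}\big(1-Y^{2r}+\psi(\bar b+s)\big)=\sum_{d\ge0}e_d\,(1-Y^{2r})^{\bar\jmath-d},\tag{4.5}$$
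with the usual convention for $\bar\jmath<0$. Here $\psi$ is divisible by $h$. Its $h^k$-coefficient has degree at most $k$ in its argument and at most $r$ in $Y^2$.

Newton's identities express $e_d$ through the power sums of the $\psi(\bar b+s)$. So $e_d$ is divisible by $h^d$. Its $h^k$-coefficient is a polynomial of degree at most $k+d\le2k$ in $(\bar b,\bar\jmath)$, valid for all $\bar\jmath\in\mathbb Z$, and of degree at most $rd$ in $Y^2$. It vanishes for $\bar\jmath=0,\dots,d-1$. Therefore $e_d$ is a tame series times the falling factorial $\bar\jmath^{\,\underline d}$.

*Conclusion.* The crossing weight is thus a sum over $d$ of tame series divisible by $h^d$, multiplied by
$$\bar a^{\,\beta}\binom{\bar a-\beta}{\bar l}\ \bar\jmath^{\,\underline d}\ \mathsf x^{\bar b}\,\mathsf y^{\bar a'}\,\mathsf g^{\bar\jmath-d}.$$
This expression is the matrix entry from $(\bar a,\bar b)$ to $(\bar a',\bar b')$ of
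$$z_{b'}^{\,d+\beta'}\ \mathsf R\ \partial_a^{\,d+\beta}.$$
Polynomials in the barred variables are realized by the operators $z_e\partial_e$.

So the $h^k$-coefficient of the state sum is a finite combination of expectations $\langle P\rangle$ with $P$ of order $O(k+1)$. Its coefficients have exponents $O(r(k+1))$. Lemma 4.2 finishes the proof. ∎

### 4.4 The leading term

*Proof of Theorem 1.2.* Set $h=0$ in the preceding proof. By (4.4), only residues with $\beta=0$ at every crossing contribute. The sum of $\beta'-\beta$ over all crossings is zero, so every $\beta'$ vanishes too.

The residues then form a state of a finite model, with values in $\{0,\dots,r-1\}$ and with $j\ge0$ at every crossing. By (4.4) and (4.5),
$$\Sigma(X,\zeta)=\Sigma_{\rm fin}\cdot\langle1\rangle ,\tag{4.6}$$
where $\Sigma_{\rm fin}$ is the finite state sum with the same weights at $q=\zeta$.

Put $X_I=\xi^{-\alpha_I-r}$. Consider a crossing of sign $\eta$ with over-color $\alpha$ and under-color $\alpha'$. Substitute
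$$\{\alpha'+r-1-s\}=Y^{-1}\xi^{-s-1}(1-\zeta^{s+1}Y^2)$$
in (2.3) or in its inverse. The matrix entry of the crossing becomes its weight from Section 2.1, multiplied by
$$\xi^{\eta(\alpha+r)(\alpha'+r)/2}\cdot\frac{\xi^{(a^2+b^2)/2}X^{a/2}Y^{b/2}}{\xi^{(a'^2+b'^2)/2}X^{a'/2}Y^{b'/2}} .$$
The fractions telescope. On a closing arc, $\xi^{(1-r)H}$ is the weight of the arc multiplied by $-X^r$.

Give $L$ the blackboard framing, and let $w$ be the writhe of the braid. We have
$$\xi^{(\alpha+r)(\alpha'+r)/2}(XY)^{r/2}=\xi^{(\alpha\alpha'-r^2)/2}.$$
So (4.2) and (4.6) give
$$T=(-1)^{n-1}\,\xi^{\frac12\alpha^TB\alpha-\frac12wr^2}\,\frac{\Sigma(X,\zeta)}{\Sigma(X^r,1)} .$$

Next, $(X_1^{-1}-X_1)/(X_1^{-r}-X_1^r)=(-1)^{r-1}d(\alpha_1)$. By Lemma 2.1(iii), $F_L$ is multiplied by $(-1)^V$ when all the $X_I$ change sign. Therefore
$$\mathrm N_r(L_\alpha)=(-1)^{n-1+(r-1)(V+1)}\,\xi^{\frac12\alpha^TB\alpha-\frac12wr^2-\frac12w_0}\,\frac{F_L(\zeta^\alpha,\zeta)}{F_L(\zeta^{r\alpha},1)} .$$
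Now substitute $w=w_0+2\sum_{I<J}B_{IJ}$ and $w_0=\operatorname{Tr}B\equiv n-V\pmod 2$. The result is (1.2). Neither side of (1.2) depends on the framing. ∎

## 5 The relation between $\mathrm N_r$ and $\hat Z$

### 5.1 From Gauss sums to basic sums

Let $M$ be a rational surgery on a nice link, presented as in Section 2.4 with no integral $\mu_I$. Assume $\mathcal T\ne0$. By (2.6),
$$Z_{r,\omega}(h)=(-1)^{b_+}\mathcal T\,\Theta\sum_{\alpha}\xi^{\frac12\alpha^TB\alpha}\sum_\ell F_\ell(\zeta e^{-h})\,\zeta^{\alpha\cdot\ell}e^{-h\nu(\ell)} .\tag{5.1}$$

The series $F$ has even total degree in the $x_I^{1/2}$. Hence $F(\zeta^{r\alpha},1)=F(e^{2\pi i\mu},1)$ for every $\alpha$ in the sum. So (1.2), (2.4) and (2.5) give
$$\mathrm N_r(M,\omega)=(-1)^{b_+}\mathcal T\,\Theta\sum_{\alpha}\xi^{\frac12\alpha^TB\alpha}\,F(\zeta^\alpha,\zeta).\tag{5.2}$$
We must therefore compare the inner sum in (5.1) with the value $F(\zeta^\alpha,\zeta)$ of a rational function.

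Fix a nice link $L$, a positive vector $v$, and roots of unity $t_I$ with $D(t)\neq0$. Put
$$m(\ell)=v\cdot\ell,\qquad D_t(u)=D(t_1e^{v_1u},\dots,t_Ve^{v_Vu}).$$

**Definition 5.1.** A *basic sum* is a sum
$$S(h)=\sum_{m(\ell)\ge m_1}f_\ell(\zeta e^{-h})\,\zeta^{-\alpha\cdot\ell}\,e^{-h(\lambda m(\ell)^2+Q(\ell))} .$$
Here $e^{2\pi i\alpha_I}=t_I$, $\lambda>0$ and $m_1\ge1$. The real polynomial $Q$ has degree at most $2$, and $|Q(\ell)|\le\kappa\, m(\ell)^2$ for all terms of the sum, where $\kappa\ge1$. We put $\epsilon=\kappa/\lambda$.

Below, $A$ and the implied constants depend only on $L,v,t$. Constants called $C$ may also depend on $r,\alpha,Q,\kappa,m_1$, but not on $\lambda$ or on summation indices.

To remove $r$ from the estimates, set
$$y=m/r,\qquad \hbar=\kappa r^2h,\qquad \tau=\lambda r^2h .$$
Collecting the terms with a given $y$, we write
$$S=\sum_yg_y(\hbar)\,e^{-\tau y^2},\qquad g_y(\hbar)=\sum_\theta a_{y,\theta}\,e^{-\hbar\theta}=\sum_kg_{y,k}\hbar^k .$$
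By Lemma 4.1, there is $A\ge1$ such that
$$|\theta|\le Ay^2,\qquad\sum_\theta|a_{y,\theta}|\le e^{Ary},\qquad|g_y(\hbar)|\le Ce^{Ay+A|\hbar|y^2}.\tag{5.3}$$
We enlarge $A$ so that all zeros of $D_t$ have real part less than $4A$.

Assume $\epsilon A\le1/2$. Then $S$ converges for $h>0$, and
$$G(u)=\sum_{y,\theta}a_{y,\theta}\,e^{-u\sqrt{y^2+\epsilon\theta}}$$
converges absolutely for large $\operatorname{Re}u$. Up to a rescaling of $u$, this is the series in the definition of a regularized limit. We also put
$$R_k(u)=\sum_yg_{y,k}\,e^{-uy}.$$

### 5.2 Analytic continuation

Let $u_0=5A$ and $U=\{\operatorname{Re}u>4A,\ |\arg u|<\pi/3\}$.

**Proposition 5.2.** *Let $W\ni u_0$ be a bounded connected open set whose closure contains no zero of $D_t$. There is $\epsilon_0>0$, depending only on $L,v,t,W$, such that the following hold for every basic sum with $\epsilon\le\epsilon_0$.*

*(i) $G$ is holomorphic on $U$, and continues along every path in $W$ starting at $u_0$.*

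*(ii) If the path ends at $0$, the value there is $R_0(0)$.*

*(iii) If $\lambda\to\infty$ with the other data fixed, then $G\to R_0$ uniformly along the path.*

*Proof.* **Step 1: bounds for large $u$.** For $k\ge1$, apply Cauchy's inequality on the circle $|\hbar|=k/(Ay^2)$. By (5.3), for all $k\ge0$,
$$|g_{y,k}|\le Ce^{Ay}(eAy^2)^k/k! .$$
For $s\ge4A$ we have
$$y^{2k}e^{(A-s)y}\le(2k)!\,(2/s)^{2k}e^{-Ay}.$$
Since $(2k)!\le4^kk!^2$, summing over $y$ gives
$$\sum_y|g_{y,k}|\,e^{-sy}\le C\,(16eA)^k\,k!\,s^{-2k}.\tag{5.4}$$

**Step 2: bounds on $W$.** Apart from the terms with $m<m_1$, the series $(\kappa r^2)^kR_k$ equals
$$\sum_{j\le k}\frac{(-Q(-x\partial_x))^j}{j!}\,\Phi_{k-j}\qquad\text{at}\quad x_I=\zeta^{\alpha_I}e^{v_Iu/r}.$$
Under this substitution $D(x^r)$ becomes $D_t(u)$. Each derivative costs at most one more factor $D(x^r)$ in the denominator.

By Proposition 4.3, there is therefore $n=O(k+1)$ such that $P=D_t^{\,n}R_k$ is a finite sum $\sum p_ye^{-uy}$. Its frequencies satisfy $|y|\le Y_k$, where $Y_k=O(k+1)+C$.

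The norm $\|P\|=\sum|p_y|e^{-u_0y}$ is submultiplicative. Hence
$$|P(u)|\le e^{|u-u_0|Y_k}\,\|D_t\|^n\,\|R_k\| .$$
Bound $\|R_k\|$ by (5.4), and divide by $|D_t(u)|^n$. We obtain
$$|R_k(u)|\le C\,A_1^k\,k!\qquad(u\in W),\tag{5.5}$$
where $A_1\ge16eA$ depends only on $L,v,t,W$.

**Step 3: a series for $G$.** Let $Jf(u)=\frac u2\int_u^\infty f(w)\,dw$. For $k\ge1$ its iterates are
$$J^kf(u)=\frac u2\int_u^\infty\frac{\big((w^2-u^2)/4\big)^{k-1}}{(k-1)!}\,f(w)\,dw .\tag{5.6}$$
We have $Je^{-u\sqrt\nu}=-\partial_\nu e^{-u\sqrt\nu}$. Expand each term of $G$ in a Taylor series at $\nu=y^2$, which converges because $|\epsilon\theta|\le y^2/2$. For large real $u$ this gives
$$G(u)=\sum_{k\ge0}\epsilon^kJ^kR_k(u).\tag{5.7}$$

To justify the interchange of sums, let $u\in U$ and integrate in (5.6) along the ray through $u$. On this ray $|w^2-u^2|/4\le(\operatorname{Re}w)^2$. So (5.4) gives, for $k\ge1$,
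$$\sum_y|g_{y,k}|\,\big|J^ke^{-uy}\big|\le C|u|\,k\,(16eA)^k .$$
For $16eA\epsilon<1$, this justifies (5.7) and extends $G$ to $U$.

**Step 4: continuation in $W$.** Let $\rho=\sup_W|u|$, and let $\gamma$ be a path in $W$ from $u_0$ to $u$. Continue (5.6) by integrating back along $\gamma$ and then along $[u_0,\infty)$.

On $\gamma$ we have $|w^2-u^2|/4\le\rho^2$. On the half-line we have $|w^2-u^2|/4\le\rho^2w^2$. By (5.4) and (5.5), for $k\ge1$,
$$|J^kR_k(u)|\le C\,(1+\operatorname{length}\gamma)\,k\,(\rho^2A_1)^k .$$

Take $\epsilon_0=1/(2\rho^2A_1)$. Then (5.7) converges locally uniformly on the universal cover of $W$. This proves (i) and (iii). Every term with $k\ge1$ vanishes at $u=0$, because of the factor $u$ in (5.6). This proves (ii). ∎

### 5.3 Radial limits

Let $\Lambda=\{|\arg u|<\pi/4\}$. No zero of $D_t$ lies on the boundary of $\Lambda$. Indeed, $D_t(0)\neq0$. If $a(1\pm i)$ were a zero with $a>0$, then $e^a$ and $e^{ia}=(e^a)^i$ would both be algebraic, contrary to the Gelfond–Schneider theorem.

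The zeros of $D_{t^{-1}}$ are the complex conjugates of those of $D_t$. All these zeros have bounded real parts. So we can choose $\vartheta\in(\pi/4,\pi/3)$ and a small $\rho_0>0$ such that every zero in the closure of
$$\Omega=\{|\arg u|<\vartheta\}\cup\{|u|<\rho_0\}$$
lies in $\Lambda$.

Let $W$ be $\Omega\cap\{\operatorname{Re}u<6A\}$ with small disjoint closed discs about these finitely many zeros removed. Let $\epsilon_0$ be given by Proposition 5.2 for this $W$ and for both $t$ and $t^{-1}$.

**Proposition 5.3.** *Let $S$ be a finite linear combination of basic sums for $t^{\pm1}$, all with the same $r$ and $\lambda$ and with $\epsilon\le\epsilon_0$. Let $G$ and $R_0$ be the corresponding combinations. The following are equivalent:*

1. *$S(h)\to R_0(0)$ as $h\to0^+$;*
2. *$S$ does not grow exponentially;*
3. *$G$ extends holomorphically to $\Lambda$.*

*They all hold if $D_t$ has no zero in $\Lambda$.*

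*Proof.* Clearly (1) implies (2).

Assume (2). For large real $u$, termwise integration gives
$$G(u)=\frac u{\sqrt{4\pi}}\int_0^\infty\tau^{-3/2}e^{-u^2/4\tau}\,S\,d\tau .$$
The sum $S$ is bounded as $\tau\to\infty$. By (2), the integral converges locally uniformly for $\operatorname{Re}u^2>0$. This gives (3).

Assume (3). The group $\pi_1(W)$ is generated by loops in $W\cap\Lambda$. So the continuation in Proposition 5.2 is single-valued on $W$. Together with (3) and Proposition 5.2(i), this shows that $G$ is holomorphic on $\Omega$.

For large $c$, termwise integration gives
$$S=\frac1{i\sqrt{4\pi\tau}}\int_{c-i\infty}^{c+i\infty}G(u)\,e^{u^2/4\tau}\,du .$$
Fix $\vartheta'\in(\pi/4,\vartheta)$. Replace the part of the contour with $|\arg u|\le\vartheta'$ by the two segments joining its endpoints to $0$.

On the new contour $G$ is bounded, and $\operatorname{Re}u^2\le|u|^2\cos2\vartheta'$ with $\cos2\vartheta'<0$. The kernel has total integral $1$ and concentrates in $|u|=O(\sqrt\tau)$. Hence $S\to G(0)$, which equals $R_0(0)$ by Proposition 5.2(ii). This gives (1).

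Finally, if $D_t$ has no zero in $\Lambda$, then $W$ is simply connected and $\Lambda\subset W\cup U$. So (3) holds. ∎

*Proof of Theorem 1.5.* Insert (2.7) in (5.1), and expand the factors $y_I^{1/2}-y_I^{-1/2}$. In each resulting sum, $\nu$ is a polynomial in the exponent $\ell$ of $F_L$. Its quadratic part is
$$\lambda\, m(\ell)^2+\lambda\,\ell^TE\ell .$$
Choose $m_1$ so large that the linear and constant parts together are at most $m(\ell)^2$ in absolute value for $m(\ell)\ge m_1$.

Then $Z_{r,\omega}$ is a finite combination of basic sums, plus finitely many exponentials coming from the terms with $m(\ell)<m_1$. We may take $\kappa=1+O(\lambda\|E\|)$. So $\epsilon\le\epsilon_0$ for every $r$, provided $\epsilon_1$ is small.

The extra exponentials are continuous at $h=0$. They contribute an entire function to $\sum a_\nu e^{-u\sqrt\nu}$, with the same value at $0$. Adding this value to $R_0(0)$ gives the right side of (5.2), which is $\mathrm N_r(M,\omega)$.

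Statement (a) now follows from Proposition 5.2(ii). Statement (b) and the last assertion follow from Proposition 5.3. For the last assertion, note that the extra factor $x_1-1$ of $D$ contributes only imaginary zeros to $D_t$. ∎

### 5.4 Surgeries on knots

*Proof of Theorem 1.3.* Take $v=1$, $E=0$ and $\lambda=N/p$. For fixed $p$ there are finitely many $t$. We have $D_{t^{-1}}(u)=\Delta_K(te^{-u})$. So $D_{t^{\pm1}}$ has a zero in $\Lambda$ exactly when $\Delta_K$ has a root in $t\mathcal D$. The preceding proof, applied to the combination (2.8), gives (a), (b) and (c).

We prove (d). Choose $u_*\in\Lambda$ with $\Delta_K(tz_0)=0$, where $z_0=e^{-u_*}$. Let $\mathbb K$ be the number field generated by $z_0$ and the $2p$-th roots of unity. Let $r$ be a large prime that splits completely in $\mathbb K$. Then $r\equiv1\pmod{2p}$.

**Step 1: the Gauss sum.** Let $0$ and $g$ index the knot and the last unknot of the chain. Put $\chi=e^{\pi i\mu_0}$ and $\chi'=e^{\pi i\mu_g}$. These are $p$-th roots of unity different from $\pm1$, and $\chi^2=t$.

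Since $(r-1)\mu$ is an even integral vector, we may sum in (2.6) over $\alpha=r\mu+2k$ with $k$ modulo $r$. Completing the square gives
$$\Gamma(\ell)=c\,e^{2\pi i\mu\cdot\ell}\,\zeta^{[\![-\ell^TB^{-1}\ell]\!]},\qquad c\ne0 .$$
Here $[\![\,\cdot\,]\!]$ is the reduction modulo $r$ of a rational number with denominator prime to $r$.

We have $(B^{-1})_{00}=-N/p$ and $(B^{-1})_{0g}=\eta/p$, with $\eta=\pm1$. Write $F_K=\sum_mf_m(q)x^{-m}$ and put $\nu_\pm(m)=(Nm^2\pm\eta m)/p$. Up to a factor $c'e^{-c''h}$ with $c'\neq0$, the combination (2.8) equals
$$\sum_m\sum_\pm f_m(\zeta e^{-h})\,\gamma_\pm(m)\,e^{-h\nu_\pm(m)},\tag{5.8}$$
where
$$\gamma_\pm(m)=\pm\big(\chi^{-2m}\chi'^{\,\pm1}+\chi^{2m}\chi'^{\,\mp1}\big)\,\zeta^{[\![\nu_\pm(m)]\!]}.$$
For fixed $p$ and $r$, only finitely many triples $(\gamma_+,\gamma_-,\eta)$ occur as $N$ and $\omega$ vary.

**Step 2: $R_0$ has a pole at $u_*$.** Up to an entire function, the function $R_0$ of (5.8) is $z^{-1/2}H(z)$ at $z=e^{-u/r}$, where
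$$H(z)=\sum_mf_m(\zeta)\,(\gamma_++\gamma_-)(m)\,z^{m+1/2}.$$
By Theorem 1.2, $\Delta_K(tz^r)\,\Delta_K(z^r/t)\,H(z)$ is a Laurent polynomial. By (2.2), $H$ is congruent modulo $1-\zeta$ to the expansion of
$$H_1(z)=(\chi'-\chi'^{-1})\left(\frac{\chi-\chi^{-1}z}{\Delta_K(z/t)}-\frac{\chi^{-1}-\chi z}{\Delta_K(tz)}\right).$$

This function has a pole at $z_0$. If $t\ne-1$, the first fraction is regular at $z_0$ by the hypothesis on $t^2$, and the second numerator is nonzero because $|z_0|<1$. If $t=-1$, the bracket equals $2\chi(1+z)/\Delta_K(-z)$.

There are finitely many possibilities for $H_1$. By Lemma A.1, we can therefore fix $r$, independently of $N$, so that $H$ has a pole at every $r$-th root of $z_0$. In particular, $R_0$ has a pole at $u_*$.

**Step 3: exponential growth.** Suppose that (5.8) fails to grow exponentially for arbitrarily large $N$. Pass to a subsequence on which $\gamma_\pm$ and $\eta$ are constant. Apart from finitely many terms, (5.8) is then a fixed combination of basic sums with $\kappa=m_1=1$, in which only $\lambda$ varies.

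By Proposition 5.3, the functions $G$ are holomorphic on $\Lambda$. By Proposition 5.2(iii), they converge to $R_0$ uniformly on a small circle about $u_*$ lying in $W\cap\Lambda$. Hence
$$\oint(u-u_*)^jR_0(u)\,du=0\qquad\text{for all }j\ge0 .$$
This contradicts Step 2. ∎

## 6 Relation to WRT invariants

Let $\tau_r(M)$ be the WRT invariant at $\zeta$, normalized by $\tau_r(S^3)=1$. For an integral homology sphere, the conjecture of Gukov, Pei, Putrov and Vafa [9, 11] reads
$$\lim_{h\to0^+}\hat Z(M;\zeta e^{-h})=2(\xi-\xi^{-1})\,\tau_r(M).\tag{6.1}$$
In this section $r\ge2$ may be divisible by $4$.

**Theorem 6.1.** *Let $K$ be a nice knot, and let $N$ be sufficiently large. Then $S^3_{-1/N}(K)$ satisfies (6.1) for all $r$ if and only if $\Delta_K$ has no root in $\mathcal D$.*

*Proof.* Present the manifold by $K$ with framing $0$ and a meridian with framing $N$. The surgery formula gives
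$$\hat Z=\sum_mf_m(q)\,q^{N(m^2-1/4)}\,(q^{-m}-q^m).$$
At $q=\zeta e^{-h}$, the roots of unity arising from the explicit powers of $q$ are $r$-periodic in $m$. So, up to finitely many terms and the factor $e^{hN/4}$, this is a combination of basic sums with $t=1$ and $\lambda=N$. Since $\Delta_K(1)=1$, Sections 5.2 and 5.3 apply.

Put
$$\gamma(m)=(\zeta^{-m}-\zeta^m)\,\zeta^{N(m^2-1/4)}.$$
Finite Fourier inversion gives $\gamma(m)=\sum_{a\bmod 2r}c_a\zeta^{-am}$, where
$$c_a=-\frac1{2r}\sum_{b\bmod2r}\{b\}\,\xi^{ab+N(b^2-1)/2}.$$
The limit in Proposition 5.3, with the omitted terms restored, is therefore $\sum_ac_aF_K(\zeta^a,\zeta)$.

Let $J_a$ be the colored Jones polynomial of $K$ at $\zeta$, for the representation of dimension $a$, normalized to be $1$ on the unknot. For $1\le a\le r-1$, the scalar $T$ for the colors $\pm a$ equals $J_{r-a}=J_a$ [3, Proposition 4]. By Theorem 1.2,
$$F_K(\zeta^{\pm a},\zeta)=\pm\{a\}J_a,$$
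and $F_K(\zeta^a,\zeta)=0$ for $a=0,r$. Folding both sums gives
$$\sum_ac_aF_K(\zeta^a,\zeta)=2\{1\}\cdot\frac{2\sin^2(\pi/r)}r\sum_{a,b=1}^{r-1}[a][b][ab]\,J_a\,\xi^{N(b^2-1)/2}.$$
By the surgery formula for $\tau_r$, this equals $2\{1\}\tau_r(M)$. Proposition 5.3 now proves (6.1) when $\mathcal D$ contains no root.

Conversely, suppose that $z_0\in\mathcal D$ is a root. For an odd prime $r$, the number $\gamma(m)/(\xi^{-1}-\xi)$ lies in $\mathbb Z[\zeta]$ and is congruent to $2m$ modulo $1-\zeta$. So Steps 2 and 3 of Section 5.4 apply with
$$H_1(z)=2z^{3/2}\frac{d}{dz}\,\frac{z^{-1/2}-z^{1/2}}{\Delta_K(z)},$$
which has a pole at $z_0$. Hence $\hat Z$ grows exponentially at $\zeta$ for some prime $r$. ∎

**Example 6.2.** The hyperbolic knot $\mathbf{6_3}$ is the closure of the homogeneous braid $\sigma_1^2\sigma_2^{-1}\sigma_1\sigma_2^{-2}$. Its Alexander polynomial is $x^2-3x+5-3x^{-1}+x^{-2}$. The roots are $e^{\pm a\pm ib}$, where
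$$\cosh a=\frac{\sqrt{13}+1}4,\qquad\cos b=\frac{\sqrt{13}-1}4 .$$
Since $a=0.543\ldots$ is less than $b=0.861\ldots$, no root lies in $\mathcal D$. So for all large $N$, the hyperbolic manifolds $S^3_{-1/N}(\mathbf{6_3})$ satisfy (6.1) for every $r$.

For the figure-eight knot, $\varphi^{-2}\in\mathcal D$. So (6.1) fails for $S^3_{-1/N}(\mathbf{4_1})$ for all large $N$, as it does for $N=2$ by [20].

## A Persistence of poles

**Lemma A.1.** *Let $\mathbb K$ be a number field, and let $z_0\in\mathbb K^*$ not be a root of unity. Let $\Pi\in\mathbb K[z^{\pm1}]$ be nonzero. Let $H_1\in\mathbb K(z)$ have a pole at $z_0$, and suppose that its Laurent expansion at $0$ has integral coefficients. Then every sufficiently large prime $r$ that splits completely in $\mathbb K$ has the following property.*

*Let $H$ be a Laurent series over the integers of $\mathbb K(\zeta)$ with $H\equiv H_1\pmod{1-\zeta}$, such that $\Pi(z^r)H(z)$ is a Laurent polynomial. Then $H$ has a pole at every root of $z^r-z_0$.*

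*Proof.* Since $z_0$ is not a root of unity, it is an $r$-th power in $\mathbb K$ for only finitely many primes $r$. For the other primes, $z^r-z_0$ is irreducible over $\mathbb K$. It stays irreducible over $\mathbb K(\zeta)$, whose degree over $\mathbb K$ is prime to $r$. So if $H$ is regular at one root of $z^r-z_0$, it is regular at all of them.

Suppose that this is the case. Write $\Pi=(z-z_0)^j\Pi_1$ with $\Pi_1(z_0)\neq0$. Then $P(z)=\Pi_1(z^r)H(z)$ is a Laurent polynomial.

Write $H_1=P_0/Q_0$, with polynomials satisfying $P_0(z_0)\ne0$ and $Q_0(z_0)=0$. Let $\mathfrak p$ be a prime of $\mathbb K(\zeta)$ above $r$. For large $r$, all these polynomials are $\mathfrak p$-integral, and both $z_0$ and $\Pi_1(z_0)P_0(z_0)$ are $\mathfrak p$-units. The congruence $H\equiv H_1$ gives
$$\Pi_1(z^r)\,P_0(z)\equiv P(z)\,Q_0(z)\pmod{\mathfrak p}.$$
Since $r$ splits completely, $z_0^r\equiv z_0$. Setting $z=z_0$ gives $\Pi_1(z_0)P_0(z_0)\equiv0$, a contradiction. ∎
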